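\documentclass{amsart}

\title[Free actions on $S^1\times S^n$ via transfer]{Free actions of square-free odd order\\ on $S^1\times S^n$, via transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\hMod}{\mathrm{hMod}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\GTOP}{\mathrm{G/TOP}}
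\newcommand{\longra}{\longrightarrow}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}

\begin{document}

\begin{abstract}
We give a short proof of Q~Khan's classification of the free $C_\ell$-actions on $S^1\times S^n$, for $\ell$ square-free odd.
The main point is that a structure on the product of a circle and a lens space is determined by any one of its finite covers in the circle direction.
Each twisting self-equivalence becomes trivial in such a cover, so it acts trivially on structures.
For prime $\ell$, this halves the known indeterminacy.
For composite $\ell$, we correct the bound for the geometric parametrization.
\end{abstract}

\maketitle

%------------------------------------------------------------------------------
\section{Introduction}

Fix a square-free odd integer $\ell>1$.
Let $\cA_\ell^n$ be the set of cyclic subgroups of order $\ell$ in $\Homeo(S^1\times S^n)$ that act freely, taken up to conjugacy.
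It contains the class $(T_\ell)$ of the rotation $T_\ell(z,u):=(e^{2\pi i/\ell}z,u)$.
Q~Khan described this set \cite{Khan}, following the classification of free involutions by B~Jahren and S~Kwasik \cite{JK}.

The answer involves the following finite sets, for $d>1$ and $k>1$.
Let $Q_d^k$ be the quotient of $\Z_d^\times$ by the relation $q\sim\pm a^kq$, and put
\[
B_d^k ~:=~ \{a\in\Z_d^\times \mid a^k=\pm1\}.
\]
The reduced projective class group $\Wh_0(C_d):=\wt K_0(\Z C_d)$ has the involution $\iota[P]:=[P^*]$, where the dual module is formed using $g\mapsto g^{-1}$.
Its group of coinvariants is $H_0(C_2;\Wh_0(C_d))$.
As usual, $\varphi(d)$ is the order of $\Z_d^\times$.

\begin{thm}[Classification Theorem; Khan]\label{thm:main}
If $n=1$ or $n>0$ is even, then $(T_\ell)$ is the only element of $\cA_\ell^n$.
If $n=2k-1\geqslant3$, then $\cA_\ell^n$ is countably infinite, and there is a surjection
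\[
\coprod_{1<d\,|\,\ell} Q_d^k\times\Z^{(d-1)/2}\times H_0(C_2;\Wh_0(C_d)) ~\longra~ \cA_\ell^{n}-\{(T_\ell)\}.
\]
Distinct $d$ have disjoint images, and the number of preimages of a point in the $d$-th image is a divisor of $8\gcd(k,\varphi(d)/2)$.
\end{thm}

We derive this from two geometric statements.
Let $L_{d,q}^{2k-1}$ be the lens space of type $(d;q,1,\ldots,1)$, and let $X_{d,q}:=S^1\times L_{d,q}^{2k-1}$.
All manifolds are topological.
For a closed manifold $X$, write $\cS(X)$ for the set of homotopy equivalences $f:M\to X$ from closed manifolds, where $[M,f]=[M',f']$ if $f'\simeq f\circ h$ for a homeomorphism $h:M'\to M$.
The group $\hMod(X)$ of homotopy classes of self-equivalences acts on $\cS(X)$ by composition.
The orbit set $\cM(X)$ consists of the homeomorphism types of closed manifolds homotopy equivalent to $X$.

\begin{thm}\label{thm:homotopy}
We have $\cA_\ell^n=\{(T_\ell)\}$ if $n=1$ or $n>0$ is even.
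For $k>1$, taking the orbit space of an action defines a bijection
\[
\cA_\ell^{2k-1}-\{(T_\ell)\} ~\longra~ \coprod_{1<d\,|\,\ell}\ \coprod_{[q]\in Q_d^k}\cM(X_{d,q}).
\]
\end{thm}

\begin{thm}\label{thm:homeo}
Let $d>1$ be square-free odd, $q\in\Z_d^\times$, and $k>1$.
There is a bijection
\[
\Z^{(d-1)/2}\times H_0(C_2;\Wh_0(C_d)) ~\approx~ \cS(X_{d,q}),
\]
and $\hMod(X_{d,q})$ acts on this set through a quotient $C_2\times B_d^k$.
Thus each fiber of the orbit map $\cS(X_{d,q})\to\cM(X_{d,q})$ has cardinality dividing $2|B_d^k|$.
\end{thm}

\begin{cor}\label{cor:prime}
If $d=p$ is prime, these cardinalities divide $4\gcd(k,(p-1)/2)$.
\end{cor}

\begin{proof}
In the field $\Z_p$, the equation $a^k=\pm1$ means $a^{2k}=1$.
So $|B_p^k|=\gcd(2k,p-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:homotopy}, it suffices to give, for each $d$ and $[q]$, a surjection from $\Z^{(d-1)/2}\times H_0(C_2;\Wh_0(C_d))$ onto $\cM(X_{d,q})$ with the stated fibers.
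By Theorem~\ref{thm:homeo}, the target is the quotient of the source by a finite group, so both are countably infinite.
If $2|B_d^k|$ divides $8\gcd(k,\varphi(d)/2)$, as it does for all prime $d$, take the orbit map.
Otherwise, choose one point in each orbit and re-index these points by the source.
The resulting map is a bijection.
\end{proof}

\begin{rem}\label{rem:corrections}
Two points in \cite{Khan} need correction, although neither affects the truth of Theorem~\ref{thm:main}.
\begin{enumerate}
\item
The re-indexing above is not geometric, but it cannot be omitted.
The surjection used in \cite{Khan} is the orbit map for every $d$, and this map violates the stated bound when $k=3$ and $d=91$; see Remark~\ref{rem:cardinality}.
For composite $d$, the geometrically meaningful bound is the one in Theorem~\ref{thm:homeo}.
\item
On the ideal class group $\Wh_0(C_p)=\Cl_p$, duality sends $[\mathfrak a]$ to $-[\ol{\mathfrak a}]$.
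In \cite[Remarks 1.3, 1.4]{Khan}, $\iota$ is taken to be complex conjugation, whereas Theorem~\ref{thm:homeo} requires duality.
By re-indexing, Theorem~\ref{thm:main} holds under either convention.
\end{enumerate}
\end{rem}

Most of the work in \cite{Khan} goes into two steps, and we replace both.
The first is to show that an odd-order group of twisting self-equivalences acts trivially on $\cS(X_{d,q})$.
There this is done by finding the effect of explicit generators on $K$-groups, $L$-groups and structure groups, and then applying Ranicki's composition formula.
Here all twists, of any order, are handled at once by the injectivity of a transfer (Section~\ref{sec:transfer}).
We need no generators, no induced maps and no composition formula.
The second step is to determine the strongly inertial $h$-cobordisms.
There this uses a general homotopy invariance theorem and a comparison of two surgery sequences one dimension higher.
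Here it is read off from one surgery obstruction (Proposition~\ref{prop:isotropy}).
Both of our arguments rest on the same test, Lemma~\ref{lem:test}.

The overall scheme is that of \cite{JK,Khan}, and the proofs of Propositions~\ref{prop:types} and~\ref{prop:h} are essentially Khan's.
The action of the Whitehead group on $\cS(X)$ comes from \cite[\S3]{JK_hcob}.
The link between torsion and surgery obstructions is due to Shaneson \cite{Shaneson}; Nagy--Nicholson--Powell \cite{NNP} use it to study the simple homotopy types of these same manifolds.
Passing to finite covers is familiar from the study of fake tori \cite[\S15A]{Wall}.
For the transfer invariance of products with a circle, compare Ranicki \cite{Ranicki_split}; for transfers on $\Wh_1(C_\infty\times C_p)$, compare Qin--Su--Wang \cite{QSW}.
No result of \cite{Khan} is assumed below.

Theorem~\ref{thm:homotopy} is proved in Section~\ref{sec:homotopy}, subject to Proposition~\ref{prop:twist}, whose proof is in Section~\ref{sec:transfer}.
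Theorem~\ref{thm:homeo} is proved in Section~\ref{sec:action}.

%------------------------------------------------------------------------------
\section{Classification of homotopy types}\label{sec:homotopy}

We use two classical facts.
\begin{enumerate}
\item[(H1)]
Let $d>1$ be odd.
As $q$ varies, the first Postnikov invariant of $L_{d,q}^{2k-1}$ runs through the generators of $H^{2k}(C_d;\Z)$.
We have $L_{d,q}^{2k-1}\simeq L_{d,q'}^{2k-1}$ if and only if $[q]=[q']$ in $Q_d^k$.
The action on $\pi_1$ identifies $\hMod(L_{d,q}^{2k-1})$ with $B_d^k$, and the class corresponding to $a$ has degree $a^k=\pm1$.
See \cite[\S29]{Cohen} and \cite[\S14E]{Wall}.
\item[(H2)]
For $n\geqslant2$, a closed manifold homotopy equivalent to $S^1\times S^n$ is homeomorphic to it.
For $n=2$, combine \cite[Theorem~5.2]{Hempel} with Perelman's solution of the Poincar\'e conjecture.
For $n\geqslant3$, see \cite[\S3.1]{JK}.
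\end{enumerate}

\begin{prop}\label{prop:types}
Let $M$ be the orbit space of a free $C_\ell$-action on $S^1\times S^n$ with $n\geqslant2$.
Either $M\simeq S^1\times S^n$, or $n=2k-1$ and $M\simeq X_{d,q}$ for a unique divisor $d>1$ of $\ell$ and a unique $[q]\in Q_d^k$.
\end{prop}

\begin{proof}
A group of odd order can only act trivially on $\Z$.
Hence $\pi_1M$ acts trivially on $\pi_nM$, and the extension $C_\infty\to\pi_1M\to C_\ell$ is central.
So $\pi_1M$ is abelian.
Its torsion subgroup embeds in $C_\ell$, so $\pi_1M\cong C_\infty\times C_d$ with $d\,|\,\ell$.
Let $\ol M$ be the cover with fundamental group $C_d$.
Then $M$ is homotopy equivalent to the mapping torus of a deck transformation of $\ol M$, which induces the identity on $\pi_1$ and $\pi_n$.
If $d=1$, then $\ol M\simeq S^n$, and so $M\simeq S^1\times S^n$.

Let $d>1$.
The first Postnikov invariant of $\ol M$ is the Euler class $e\in H^{n+1}(C_d;\Z)$ of the homotopy fibration $S^n\to\ol M\to BC_d$.
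Since $\ol M$ is finite-dimensional, the Gysin sequence shows that multiplication by $e$ is bijective in high degrees.
Now $H^*(C_d;\Z)=\Z[x]/(dx)$ with $x$ of degree $2$, so $n=2k-1$ and $e$ is a generator.
Choose $L_{d,q}^n$ with the same invariant.
It has dimension $n$, so obstruction theory gives a map $L_{d,q}^n\to\ol M$ that is bijective on $\pi_1$ and $\pi_n$.
Both universal covers are homotopy $n$-spheres, so this map is a homotopy equivalence.
By (H1), the deck transformation is homotopic to the identity, and so $M\simeq X_{d,q}$.
Uniqueness follows from (H1) applied to $\ol M$.
\end{proof}

From now on, $d>1$ is square-free odd, $k>1$, and
\[
Y:=L_{d,q}^{2k-1},\qquad X:=S^1\times Y,\qquad \Gamma:=\pi_1X=C_\infty\times C_d=\langle t\rangle\times\langle s\rangle.
\]
Given a homotopy equivalence $M\to X$, we use it to orient $M$ and to identify $\pi_1M$ with $\Gamma$.
Let $\Map(Y)$ be the space of self-maps of $Y$.
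A loop $\gamma:(S^1,1)\to(\Map(Y),\id)$ defines a self-equivalence of $X$, which we call a \emph{twist}:
\[
\phi_\gamma(z,u):=(z,\gamma(z)(u)).
\]
For example, the matrices $\diag(e^{2\pi iq\theta/d},e^{2\pi i\theta/d},\ldots,e^{2\pi i\theta/d})$ with $0\leqslant\theta\leqslant1$ form a loop in $\Map(Y)$.
Its twist $\varepsilon$ is the `Dehn twist' of \cite{JK,Khan}.
It induces $t\mapsto ts$ and $s\mapsto s$.

\begin{prop}\label{prop:twist}
Every twist $\phi$ acts trivially on $\cS(X)$.
That is, for each $[M,f]\in\cS(X)$, some $\delta\in\Homeo(M)$ satisfies $f\circ\delta\simeq\phi\circ f$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:homotopy}]
An action has an orbit space $M$ and a subgroup $Z:=\pi_1(S^1\times S^n)$ of $\pi_1M$.
By covering space theory, two actions are conjugate exactly when some homeomorphism of their orbit spaces matches these subgroups.

If $n=1$, the action preserves orientation, so $M$ is a torus.
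Since $\Z^2/Z$ is cyclic, a linear homeomorphism carries $Z$ to $\ell\Z\times\Z$.
If $n\geqslant2$ and $M\simeq S^1\times S^n$, then $M$ is homeomorphic to $S^1\times S^n$ by (H2), and $Z$ is the only subgroup of index $\ell$.
In both cases the action is conjugate to that of $T_\ell$.
By Proposition~\ref{prop:types}, it remains to show that each $[M]\in\cM(X)$ with $d\,|\,\ell$ arises from exactly one class of actions.
Choose a homotopy equivalence $f:M\to X$.
Note that $\ell/d$ is coprime to $d$.

The covering $S^1\times S^{2k-1}\to X$ given by $(z,u)\mapsto(z^{\ell/d},[u])$ has group $C_{\ell/d}\times C_d\cong C_\ell$.
Its pullback along $f$ has total space $S^1\times S^{2k-1}$ by (H2).
This proves existence.

Every infinite cyclic subgroup of index $\ell$ in $\Gamma$ is generated by $t^{\ell/d}s^j$ for some $j$.
The twist $\varepsilon$ replaces $j$ with $j+\ell/d$, so its powers permute these subgroups transitively.
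By Proposition~\ref{prop:twist}, so do the homeomorphisms of $M$.
This proves uniqueness.
\end{proof}

%------------------------------------------------------------------------------
\section{Classification of $h$-cobordism types}\label{sec:hcobordism}

We record the surgery theory that we use.
The abelian group $\Gamma$ is good in the sense of \cite{FQ}.
So the surgery sequence, the $s$-cobordism theorem and the realization of torsions are available for $2k=4$ as well as in higher dimensions \cite{KS,FQ}; see \cite[\S1.2]{NNP}.
Write $\bL$ for the $1$-connective $L$-spectrum of $\Z$.
For $j>0$, the group $\pi_j\bL=\pi_j(\GTOP)=L_j(1)$ is $\Z,0,\Z/2,0$ as $j\equiv0,1,2,3\pmod 4$.
\begin{enumerate}
\item[(L1)]
For a connected finite complex $K$ and a decoration $\kappa\in\{s,h,p\}$, there is a natural exact sequence of abelian groups
\[
\cdots\to H_j(K;\bL)\to L_j^\kappa(\pi_1K)\to\cS_j^\kappa(K)\to H_{j-1}(K;\bL)\to\cdots.
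\]
For a closed oriented $m$-manifold $M$ as above or with $m\geqslant5$, and $\kappa\in\{s,h\}$, it agrees with the geometric surgery sequence.
In particular, the structure set $\cS^\kappa(M)$ is $\cS^\kappa_{m+1}(M)$ \cite[Theorem~18.5]{Ranicki_book}.
\item[(L2)]
Inclusion and product with the circle give isomorphisms
\[
L_j^s(C_d)\oplus L_{j-1}^h(C_d)\cong L_j^s(\Gamma),\qquad
L_j^h(C_d)\oplus L_{j-1}^p(C_d)\cong L_j^h(\Gamma).
\]
They extend to splittings of the sequences (L1) for $X$ into those for $Y$.
See \cite{Shaneson,Ranicki_II,Ranicki_split} and \cite[Appendix~C]{Ranicki_book}.
\item[(L3)]
The groups $L_j^s(C_d)$, $L_j^h(C_d)$, $L_j^p(C_d)$ vanish for odd $j$ \cite{Bak_odd}, \cite[Corollary~4.7]{BK}.
The group $\wt L_{2k}^p(C_d):=L_{2k}^p(C_d)/L_{2k}(1)$ is free abelian of rank $(d-1)/2$.
It is detected by the multisignature, which has one coordinate for each conjugate pair of nontrivial characters \cite{Bak_even}.
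\item[(L4)]
For $k\geqslant3$, the group $\cS^s(Y)$ is free abelian \cite[\S14E]{Wall}, \cite[Theorem~1.2]{MW}.
\end{enumerate}

Consider the Atiyah--Hirzebruch spectral sequence for $H_*(Y;\bL)$.
With coefficients $\Z$ or $\Z/2$, the reduced homology of $Y$ vanishes in even degrees, and it has odd order in degrees below $2k-1$.
Therefore
\begin{equation}\label{eqn:homology}
H_{2k}(Y;\bL)=L_{2k}(1)\qquad\text{and}\qquad U:=H_{2k-1}(Y;\bL)\ \text{ has odd order.}
\end{equation}
If $k=2$, then $U=H_1(Y;\Z/2)=0$.

\begin{prop}\label{prop:h}
The group $\cS^h(X)$ is free abelian of rank $(d-1)/2$, and it contains $\wt L_{2k}^p(C_d)$ with finite index.
\end{prop}

\begin{proof}
The group $L_{2k}(1)$ is a summand of each $L_{2k}^\kappa(C_d)$.
So (L1), (L3) and \eqref{eqn:homology} give $\cS^h_{2k+1}(Y)=0$ and an exact sequence
\[
0\longra\wt L_{2k}^p(C_d)\longra\cS_{2k}^p(Y)\longra U\longra0.
\]
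By (L2), the middle term is $\cS^h(X)$.
It remains to exclude odd torsion when $k\geqslant3$.
A change of decoration is an isomorphism after inverting $2$, so $\cS_{2k}^p(Y)$ and $\cS^s(Y)$ have the same odd torsion.
Now apply (L4).
\end{proof}

Let $E\subset L_{2k+1}^s(\Gamma)$ be the image of $L_{2k}(1)$ under product with the circle.
By (L2), $E$ injects into $L_{2k+1}^h(\Gamma)$.

\begin{lem}\label{lem:test}
Let $[M,f]\in\cS(X)$, and let $g:M'\to M$ be a simple homotopy equivalence of closed manifolds.
\begin{enumerate}
\item
If the normal invariant $\eta(g)\in[M,\GTOP]$ vanishes on $1\times Y\subset X\simeq M$, then $g$ is normally bordant to $\id_M$.
\item
Suppose that a normal bordism from $\id_M$ to $g$ has obstruction $\theta\in L_{2k+1}^s(\Gamma)$.
Then $g$ is homotopic to a homeomorphism if and only if $\theta\in E$.
\end{enumerate}
\end{lem}

\begin{proof}
(1)
The groups $H^j(X,Y;\pi_j(\GTOP))=H^{j-1}(Y;L_j(1))$ vanish for $0<j<2k$.
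So $\eta(g)$ is pulled back from some $y\in\pi_{2k}(\GTOP)=L_{2k}(1)$ along the degree-one map $M\to S^{2k}$.
Its surgery obstruction is then the image of $y$ under the split injection $L_{2k}(1)\to L_{2k}^s(\Gamma)$.
This obstruction is zero, since $g$ is a simple homotopy equivalence.
Hence $y=0$.

(2)
By exactness, $g$ is trivial in $\cS^s(M)$ if and only if $\theta$ lies in the image of $H_{2k+1}(M;\bL)$.
By naturality, we may compute this image using
\[
H_{2k+1}(X;\bL)=H_{2k+1}(Y;\bL)\oplus H_{2k}(Y;\bL).
\]
The first summand maps through $L_{2k+1}^s(C_d)=0$.
The second maps onto $E$, by \eqref{eqn:homology}.
\end{proof}

%------------------------------------------------------------------------------
\section{Classification of structures up to homeomorphism}\label{sec:homeomorphism}

The Whitehead group $\Wh_1(C_d)$ is free abelian \cite[XI.7]{Bass}, and its standard involution $\alpha\mapsto\ol\alpha$ is trivial \cite{Bak_inv}.
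Since $d$ is square-free, $NK_1(\Z C_d)=0$ \cite{Harmon}.
So the Bass--Heller--Swan theorem \cite[XII.7]{Bass} reads
\begin{equation}\label{eqn:BHS}
\Wh_1(\Gamma)=\Wh_1(C_d)\oplus\beta\,\Wh_0(C_d),\qquad \beta[P]:=\bigl[\,t:P[t^{\pm1}]\to P[t^{\pm1}]\,\bigr],
\end{equation}
with $\beta$ injective.
The dual of $t$ on $P[t^{\pm1}]$ is $t^{-1}$ on $P^*[t^{\pm1}]$, so $\ol{\beta[P]}=-\beta[P^*]$.
Therefore
\begin{equation}\label{eqn:J}
J:=\Wh_1(C_d)+\{b+\ol b\mid b\in\Wh_1(\Gamma)\}
\quad\text{satisfies}\quad
\Wh_1(\Gamma)/J\cong H_0(C_2;\Wh_0(C_d)).
\end{equation}

We also need the natural Rothenberg exact sequence \cite[\S4]{Shaneson}, \cite[\S3.2]{NNP}:
\begin{equation}\label{eqn:Rothenberg}
L_{2k+2}^h(\pi)\longra\wh H^0(C_2;\Wh_1(\pi))\xrightarrow{~\varrho~}L_{2k+1}^s(\pi)\longra L_{2k+1}^h(\pi).
\end{equation}
Here $\wh H^0=\{\alpha=\ol\alpha\}/\{b+\ol b\}$.
If a normal map of oriented $(2k+1)$-manifolds is a homotopy equivalence with torsion $\alpha$, and is simple on the boundary, then its simple surgery obstruction is $\varrho[\alpha]$.

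Given $[M,f]\in\cS(X)$ and $\alpha\in\Wh_1(\Gamma)$, let $(W;M,M')$ be the $h$-cobordism with $\tau(W,M)=\alpha$.
Let $g:M'\to M$ be the restriction of a deformation retraction, and put $[M,f]\cdot\alpha:=[M',f\circ g]$.
Torsions add when $h$-cobordisms are stacked, so this is an action of $\Wh_1(\Gamma)$ on $\cS(X)$.
By the definition of $\cS^h(X)$, its orbits are the fibers of the surjection $\cS(X)\to\cS^h(X)$.

\begin{prop}\label{prop:isotropy}
Every point of $\cS(X)$ has isotropy group $J$.
\end{prop}

\begin{proof}
In the notation above, $\alpha$ fixes $[M,f]$ exactly when $g$ is homotopic to a homeomorphism.
By duality \cite[\S10]{Milnor}, $\tau(g)=\ol\alpha-\alpha$.
If $\alpha\neq\ol\alpha$, then $\alpha$ lies neither in the isotropy group nor in $J$.

So assume $\alpha=\ol\alpha$.
Then $g$ is simple.
The retraction and a function $(W;M,M')\to(I;0,1)$ give a homotopy equivalence $W\to M\times I$ with torsion $-\alpha$.
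This is a normal bordism from $\id_M$ to $g$, and its obstruction is $\varrho[-\alpha]=\varrho[\alpha]$.
By Lemma~\ref{lem:test}(2), $\alpha$ fixes $[M,f]$ if and only if $\varrho[\alpha]\in E$.
Since $E$ injects into $L_{2k+1}^h(\Gamma)$, this means $\varrho[\alpha]=0$; that is, $[\alpha]$ comes from $L_{2k+2}^h(\Gamma)$.

By (L2) and (L3), we have $L_{2k+2}^h(\Gamma)=L_{2k+2}^h(C_d)$.
This group maps onto $\wh H^0(C_2;\Wh_1(C_d))$, because $L_{2k+1}^s(C_d)=0$.
By the naturality of \eqref{eqn:Rothenberg}, the condition on $\alpha$ is therefore $\alpha\in J$.
\end{proof}

Proposition~\ref{prop:h}, Proposition~\ref{prop:isotropy} and \eqref{eqn:J} now give:

\begin{cor}\label{cor:structures}
A basis of $\cS^h(X)$ and a section of $\cS(X)\to\cS^h(X)$ determine a bijection $\Z^{(d-1)/2}\times H_0(C_2;\Wh_0(C_d))\to\cS(X)$.
\qed
\end{cor}

%------------------------------------------------------------------------------
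\section{Application of the transfer to twists}\label{sec:transfer}

For $m\geqslant1$, consider the covering $p_m:X\to X$ given by $(z,u)\mapsto(z^m,u)$.
Pulling back along $p_m$ defines a map $p_m^*:\cS(X)\to\cS(X)$.
Write $\tr$ for the corresponding algebraic transfers, given by restriction of scalars along $t\mapsto t^m$, $s\mapsto s$.
They carry torsions and surgery obstructions to those of the covers.

\begin{lem}\label{lem:transfer}
The map $\tr$ is injective on $\Wh_1(\Gamma)$ and is the identity on $L_{2k+1}^s(\Gamma)$.
\end{lem}

\begin{proof}
On the torsion-free summand $\Wh_1(C_d)$ of \eqref{eqn:BHS}, $\tr$ is multiplication by $m$.
Over $\Z C_d[t^{\pm m}]$, the module $P[t^{\pm1}]$ is a sum of $m$ copies of $P[t^{\pm m}]$.
On this sum, $t$ acts as the composite of $\diag(t^m,1,\ldots,1)$ and a cyclic permutation.
The permutation represents an element of finite order in $\Wh_1(C_d)$, which must be zero.
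So $\tr\,\beta[P]=\beta[P]$, and the first assertion follows.

By (L2) and (L3), each element of $L_{2k+1}^s(\Gamma)$ is the product of the circle with an element of $L_{2k}^h(C_d)$.
The $m$-fold cover of the circle is again the circle, so $\tr$ fixes each such product.
\end{proof}

\begin{thm}\label{thm:transfer}
The map $p_m^*:\cS(X)\to\cS(X)$ is injective for all $m\geqslant1$.
\end{thm}

\begin{proof}
Suppose that $[M,f]$ and $[M',f']$ have equal pullbacks $[\wh M,\wh f\,]=[\wh M',\wh f'\,]$.
Choose $g:M'\to M$ with $f\circ g\simeq f'$.
Lifting this homotopy, we obtain a lift $\wh g:\wh M'\to\wh M$ with $\wh f\circ\wh g\simeq\wh f'$.
So $\wh g$ is homotopic to a homeomorphism.
We must show the same for $g$.

First, $\tr\,\tau(g)=\tau(\wh g)=0$.
So $g$ is simple, by Lemma~\ref{lem:transfer}.

Second, $\eta(g)$ pulls back to $\eta(\wh g)=0$, and the map $Y\subset X\simeq M$ lifts to $\wh M$.
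So $\eta(g)$ vanishes on $Y$.
By Lemma~\ref{lem:test}(1), there is a normal bordism from $\id_M$ to $g$.
Let $\theta\in L_{2k+1}^s(\Gamma)$ be its obstruction.

Third, the $m$-fold cover of this bordism joins $\id_{\wh M}$ to $\wh g$, and it has obstruction $\tr\,\theta=\theta$.
Lemma~\ref{lem:test}(2) for $\wh M$ gives $\theta\in E$.
Then Lemma~\ref{lem:test}(2) for $M$ shows that $g$ is homotopic to a homeomorphism.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:twist}]
By obstruction theory \cite{Federer}, $\pi_1(\Map(Y),\id)$ has a finite filtration whose quotients are subquotients of the groups $H^i(Y;\pi_{i+1}Y)$.
These vanish except for $i=0$, $2k-2$, $2k-1$, where they are $\Z/d$, $\Z/d$, $\Z/2$.
So $\pi_1(\Map(Y),\id)$ is finite.

Given a loop $\gamma$, we may thus choose $m\geqslant1$ so that $\gamma_m(z):=\gamma(z^m)$ is nullhomotopic.
Then $\phi_{\gamma_m}\simeq\id$.
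Also $p_m\circ\phi_{\gamma_m}=\phi_\gamma\circ p_m$, which exhibits $\phi_{\gamma_m}$ as the pullback of $\phi_\gamma$.
Hence, for all $x\in\cS(X)$,
\[
p_m^*(\phi_\gamma\cdot x)~=~\phi_{\gamma_m}\cdot p_m^*(x)~=~p_m^*(x).
\]
By Theorem~\ref{thm:transfer}, $\phi_\gamma\cdot x=x$.
\end{proof}

%------------------------------------------------------------------------------
\section{The action of the group of self-equivalences}\label{sec:action}

\begin{proof}[Proof of Theorem~\ref{thm:homeo}]
The bijection is Corollary~\ref{cor:structures}.
A self-equivalence $\phi=(\phi_1,\phi_2)$ of $S^1\times Y$ acts on $\Gamma/C_d$ and on the torsion subgroup $C_d$.
This defines a homomorphism
\[
\hMod(X)\longra\{\pm1\}\times\Aut(C_d).
\]
The restriction $\phi_2|_{1\times Y}:Y\to Y$ is bijective on all homotopy groups, so it is a self-equivalence.
By (H1), the image of the homomorphism lies in $\{\pm1\}\times B_d^k$.
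Product maps realize all of this group.

Let $\phi$ lie in the kernel.
Then $\phi_1$ is homotopic to the projection, since they define the same class in $H^1(X;\Z)$.
By (H1) and homotopy extension, we may assume that $\phi_2|_{1\times Y}=\id$.
Thus $\phi$ is homotopic to a twist, and it acts trivially by Proposition~\ref{prop:twist}.
So the action factors through $C_2\times B_d^k$, and the size of each orbit divides the order of this group.
\end{proof}

In particular, the twist of order two acts trivially, which was left open in \cite[Remark~6.5(1)]{Khan}.
This accounts for the factor of two gained in Corollary~\ref{cor:prime}.

\begin{rem}\label{rem:cardinality}
We finish by justifying Remark~\ref{rem:corrections}(1).
Take $k=3$ and $d=91=7\cdot13$.
The group $B_d^k$ contains $D:=\{a\mid a^3=1\}\cong C_3\times C_3$, which is realized by orientation-preserving self-equivalences of $X$.
By Proposition~\ref{prop:h}, the lattice $\Lambda:=\wt L_6^p(C_{91})$ acts freely on $\cS^h(X)$ by Wall realization.
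Composing a normal bordism with a self-equivalence shows that
\[
a(\theta\cdot y)=(a_*\theta)\cdot a(y)\qquad\text{for all } a\in D,\ \theta\in\Lambda,\ y\in\cS^h(X).
\]
Each $a\neq1$ in $D$ differs from $\pm1$, so it moves some conjugate pair of characters.
By (L3), $a_*\neq\id$ on $\Lambda$.
Fix $y$.
The $\theta$ for which $a$ fixes $\theta\cdot y$ form at most one coset of $\ker(a_*-\id)$, a subgroup of smaller rank.
Finitely many such cosets cannot cover $\Lambda$.
So $D$ has a free orbit in $\cS^h(X)$, and hence one in $\cS(X)$.

Since $C_2\times B_d^k$ is abelian, $D$ acts freely on the corresponding fiber of $\cS(X)\to\cM(X)$.
The cardinality of this fiber is thus a multiple of $9$, whereas $8\gcd(3,\varphi(91)/2)=24$.
The discrepancy arises in \cite[\S6]{Khan}, where $B_d^k$ is taken to have order $\gcd(2k,\varphi(d))$; this is valid for prime $d$ but not in general.
\end{rem}

%------------------------------------------------------------------------------
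\end{document}
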